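\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\title{\textbf{Growth laws for a degenerate reaction-diffusion model of bacterial colonies: the sharp threshold and the critical exponent $2/3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study symmetric, compactly supported colonies in the model of Kawasaki et al.,
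\[n_t=n_{xx}-nb,\qquad b_t=[Dnbb_x]_x+nb,\qquad x\in\R,\]
with nutrient level $1$ at infinity. We identify a constant $D_*$ such that all colonies spread linearly in time if and only if $D>D_*$. For $D\le D_*$, a colony that does not spread linearly converges to a universal profile. Its radius is then asymptotic to a multiple of $t^{1/2}$ if $D<D_*$, and to a multiple of $t^{2/3}$ if $D=D_*$. Both multiples are determined exactly and are independent of the initial data. The system has no comparison principle. The proofs rest on a contraction in mass coordinates, a uniform bound on the density, and a solvability condition whose sign comes from the concavity of the universal profile.
\end{abstract}

\section{Introduction and main results}

The system
\begin{equation}\label{orig}
n_t=n_{xx}-nb,\qquad b_t=[Dnbb_x]_x+nb,\qquad n(\pm\infty,t)=1,
\end{equation}
was proposed in~\cite{KMUS} for a bacterial density $b$ feeding on a nutrient $n$ in an agar plate. Bacteria move only where both $b$ and $n$ are positive, so a compactly supported colony has an edge $s(t)$. The basic question about the model is how fast this edge advances.

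Rigorous work on propagation has concentrated on wavefronts. For an immobile nutrient they were analyzed in~\cite{SMGA,MHST}. For~\eqref{orig}, Malaguti and Sovrano~\cite{MS} constructed wavefronts for all large speeds, bounded the admissible speeds from below when $D>15$, and conjectured that a sharp wavefront appears at a threshold speed. The evolution problem has been studied mainly in bounded domains, where the nutrient runs out (see~\cite{Wi} and, for uniqueness, \cite{Wi2}).

Brezin, Shaffer and Korolev~\cite{BSK} recently found a transition by simulation and formal asymptotics. Above a value $D_c\approx1$ colonies grow linearly in time. Below it they grow like $\sqrt t$, keep a fixed shape, and follow a Stefan problem in which the height of the colony is a free parameter. They approximated this height by $1/\sqrt D$.

A similar transition occurs in planar solidification, where simulations indicate a velocity close to $t^{-1/3}$ at the critical undercooling~\cite{LBT}. It also occurs in one-dimensional multi-particle aggregation, where the exponents $1/2$, $1$ and $2/3$ were established in~\cite{KS}, \cite{Sly} and~\cite{ENS} (see also~\cite{DT}). In those problems the density of the growing phase is prescribed. In~\eqref{orig} it is selected by the dynamics of the front, and one must first prove that a selection takes place.

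Replacing $(n,b)$ by $\sqrt D\,(n,b)(D^{1/4}x,D^{1/2}t)$ gives the equivalent system
\begin{equation}\label{sys}
n_t=n_{xx}-nb,\qquad b_t=[nbb_x]_x+nb,\qquad n(\pm\infty,t)=N:=\sqrt D,
\end{equation}
which we use from now on.

\begin{definition}[Colony]\label{def-col}
Let $s_0>0$ and $A,R\ge1$. We consider even initial data such that
\begin{itemize}
\item $b_0$ is Lipschitz and $A^{-1}(s_0-|x|)_+\le b_0\le A(s_0-|x|)_+$;
\item $n_0\in C^3$ is positive, satisfies $0\le n_0'\le An_0$ on $[0,\infty)$, is concave on $[s_0,\infty)$ and equals $N$ on $[s_0+R,\infty)$.
\end{itemize}
A \emph{colony} is an even distributional solution of~\eqref{sys} with such data and the following properties. The function $n$ is $C^{2,1}$ and $0<n\le N$. The function $b\ge0$ is continuous, and $C^{2,1}$ where $b,t>0$, with $bb_x\in L^\infty_{loc}$ and $bb_x^2\in L^1_{loc}$. Finally, $\{b(\cdot,t)>0\}=(-s(t),s(t))$ with $s$ continuous and nondecreasing.
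\end{definition}

The uniform plate $n_0\equiv N$ is allowed. Colonies exist for all these data (Remark~\ref{rem-ex}). We will see that $s$ is Lipschitz and that $\dot s$ is comparable to the nutrient at the edge,
\[\nu(t):=n(s(t),t).\]
We call a colony \emph{ballistic} if $\dot s$ lies a.e.\ between two positive constants, and \emph{starving} if $\nu(t)\to0$.

The ansatz $b=\beta(ct-x)$, $n=c\,\eta(ct-x)$ leads, as $c\to0$, to a problem without parameters.

\begin{definition}[Starvation front]\label{def-front}
A \emph{starvation front} consists of a number $\rho>0$ and functions $\beta,\eta,\Phi\in C^1[0,\infty)$ such that $\beta'>0$, $\eta>0$ and
\begin{equation}\label{front}
\begin{gathered}
\eta\beta\beta'=\beta-\Phi,\qquad \eta'=\Phi-\rho,\qquad \Phi'=\eta\beta,\\
\beta(0)=\Phi(0)=0,\qquad \beta(\infty)=\Phi(\infty)=\rho,\qquad\eta(\infty)=0 .
\end{gathered}
\end{equation}
\end{definition}

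\begin{theorem}\label{th-1}
There is exactly one starvation front. Let $\rho$ be its height. Every colony is ballistic if and only if $N>\rho$, that is, $D>D_*:=\rho^2$.
\end{theorem}

\begin{theorem}\label{th-2}
Let $N\le\rho$. Every colony is either ballistic or starving. A starving colony satisfies, as $t\to\infty$,
\[b(s(t)-y,t)\to\beta(y)\ \text{ locally uniformly in }y\ge0,\qquad \frac1{s(t)}\int_0^{s(t)}b\,dx\to\rho,\]
and obeys the following law.
\begin{enumerate}
\item[$(i)$] If $N<\rho$, then $s(t)\sim2\alpha\sqrt t$, where $\alpha>0$ solves $\sqrt\pi\,\alpha e^{\alpha^2}\erfc\alpha=N/\rho$.
\item[$(ii)$] If $N=\rho$, then $s(t)\sim\frac32\left(\frac{\rho}{3a}\right)^{1/3}t^{2/3}$, where $a>0$ is the absolute constant~\eqref{def-a}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-3}
Fix $b_0$ and $A$. For every $N\le\rho$ there is $R_0$ such that all colonies with $R\ge R_0$ and $n_0(s_0)\le A/R$ are starving. Moreover, if $N$ is small enough, all colonies are starving, including those with $n_0\equiv N$.
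\end{theorem}

Data as in the first part of Theorem~\ref{th-3} exist for all large $R$ once $A$ is large. They describe an inoculum placed in a depleted part of the plate.

Thus $1/2$, $2/3$ and $1$ are the only possible growth exponents, and all three occur. In the variables of~\eqref{orig} a starving colony has height $\sqrt{D_*/D}$. This proves the one-dimensional Stefan law of~\cite{BSK} and determines its free parameter. To our knowledge, the critical law has not previously been proposed for~\eqref{orig}. Two questions are not settled here. We do not exclude that some colonies with $N\le\rho$, outside the scope of Theorem~\ref{th-3}, are ballistic. We also do not prove that ballistic colonies converge to a wavefront.

The main obstacle is a negative feedback: a denser colony screens the nutrient more strongly, and stronger screening produces a thinner colony. In mass coordinates, a scaling argument shows that the gain of this loop is below one (Lemma~\ref{l-key}). The argument is in the spirit of Thompson's part metric~\cite{Th}.

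Section~\ref{s2} contains estimates valid for all colonies. Section~\ref{s3} constructs the starvation front. Section~\ref{s4} shows that it attracts every slow edge and computes the first correction to the mass balance. The theorems are proved in Section~\ref{s5}.

\section{Preliminary properties}\label{s2}

In Sections~\ref{s2} and~\ref{s4}, the constants $c,C>0$ depend only on $b_0$, $A$ and an upper bound for $N$. In particular, they do not depend on $R$ or on time. We write $X\asymp Y$ for $cY\le X\le CY$, and $G_t$ for the heat kernel. By symmetry we usually take $x\ge0$. Set
\[y=s(t)-|x|,\quad u=\frac{b^2}2,\quad w=\frac{n_x}n,\quad f=nb,\quad z=\int_x^\infty b,\quad F=\int_x^\infty f,\quad J(t)=F(0,t).\]
Then $z_t=F-nu_x$. For $0\le x<s(t)$ the mass $z$ is a coordinate, and $F=\int_0^zn\,dz'$. As a function of $(z,t)$, $u$ solves
\begin{equation}\label{mass}
u_t=\cF[u]:=n(2u)^{3/2}u_{zz}-(2n_xu+F)u_z+2nu .
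\end{equation}
In $\cF$, the coefficients $n$, $n_x$ and $F$ are always those of the given colony.

\begin{lemma}\label{l-comp}
Let $V(z,t)$ be continuous for $z\ge0$, $t_1\le t\le t_2$, and $C^{2,1}$ for $z>0$. Assume that $V(0,t)=0$ and that $|V_z|$ and $(V_{zz})_+$ are bounded on bounded sets.
\begin{enumerate}
\item[$(i)$] Suppose $V\ge0$, and $V_t\ge\cF[V]$, $V_z\ge0$ wherever $V<u$. If $u\le V$ at $t_1$, then $u\le V$ on $[t_1,t_2]$.
\item[$(ii)$] Suppose that wherever $V>u$ we have $V_t\le\cF[V]$, and also $V_z=0$ if $x=0$. If $u\ge V$ at $t_1$, then $u\ge V$ on $[t_1,t_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a first contact of $u$ with $V\pm\eps e^{Kt}$. It occurs at some $z>0$, where $u$ is smooth. If it occurs at $x=0$, then $u_z=0$ and the hypotheses force $V_z=0$. So in all cases $u_z=V_z$, $\pm(u_{zz}-V_{zz})\le0$ and $\pm(u_t-V_t)\ge K\eps e^{Kt}$. On the other hand, \eqref{mass} gives $\pm(u_t-V_t)\le K_0\eps e^{Kt}$ with $K_0$ independent of $\eps$ and $K$. Take $K>K_0$ and let $\eps\to0$.
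\end{proof}

\begin{lemma}\label{l-nut}
Let $x_0\ge s(t)$, $r>0$ and $0<\tau\le t$. Then:
\begin{enumerate}
\item[$(i)$] $n(x_0-r,t)\le n(x_0+r,t)$; in particular $n(\cdot,t)$ is nondecreasing on $[s(t),\infty)$;
\item[$(ii)$] $n(x_0+r,t)/r$ is nonincreasing in $r$;
\item[$(iii)$] $n(x_0+r,t)\ge n(x_0,t-\tau)\erf\big(r/(2\sqrt\tau)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to time $t$, $n$ solves the heat equation on $x>x_0$. Hence $n(x_0+r,\cdot)-n(x_0-r,\cdot)$ is a supersolution of the heat equation on $r>0$ with nonnegative data. This gives $(i)$, and $(iii)$ follows from $(i)$ by comparison.

For $(ii)$, split $n$ on $x>x_0$ into two parts. The part due to the boundary values is a superposition of the functions $re^{-r^2/4\tau}$. The part due to $n_0$ vanishes at $r=0$ and is concave. Both have the stated property.
\end{proof}

We first estimate a colony in terms of a bound on its density, and then show that the bound improves itself.

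\begin{lemma}\label{l-M}
Suppose $b\le M$ for $t\le T$, where $M$ is large, and let $\ell=M^{-1/2}$. There are $\gamma\asymp M^{-1}$, $\kappa\asymp M^{-9/2}$ and a locally Lipschitz function $j(t)$, with $j'\ge-\gamma j/2$ and $\nu\le j\le CM\nu$, such that the following hold for $t\le T$. The constants do not depend on $M$ or $T$.
\begin{enumerate}
\item[$(i)$] $n\le C\nu(1+|x-s|/\ell)$ on $\R$, and $|w|\le C\ell^{-1}(1+y/\ell)$ for $y\ge0$.
\item[$(ii)$] $c\min(\ell z,\ell^4)\le u\le CM^{7/2}z$ and $c\ell\nu\le\dot s\le CM^{7/2}\nu$.
\item[$(iii)$] For $y\ge0$, $n\le Cje^{-\kappa y}$ and $|n_x|\le C\ell^{-1}(\log M)\,n+M^{-9}\nu e^{-\kappa y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $t\ge\ell^2$ and $g(\xi)=G_{\ell^2}(\xi)\,n(x+\xi,t-\ell^2)$. Since $0\le b\le\ell^{-2}$, we have $e^{-1}\int g\le n(x,t)\le\int g$. Duhamel's formula, together with
\[|G_\sigma'|*G_{\tau-\sigma}\le\Big(\frac{|\xi|}{2\tau}+\frac C{\sqrt\sigma}\Big)G_\tau,\]
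gives
\begin{equation}\label{duh}
\Big|n_x-\frac1{2\ell^2}\int\xi g\Big|\le\int\Big(\frac{|\xi|}{2\ell^2}+\frac C\ell\Big)g .
\end{equation}
For $t<\ell^2$, the same formula started at time $0$, with $|n_0'|\le An_0$, gives $|w|\le C/\ell$ on $\R$. So in the estimates of $n_x$ below we may assume $t\ge\ell^2$.

If $x\ge s-\ell$, Lemma~\ref{l-nut}$(ii)$ with $x_0=x+\ell$ gives $\int\xi_+g\le C\ell\int g$. Therefore
\begin{equation}\label{onesided}
w\le C/\ell\qquad\text{for }x\ge s(t)-\ell .
\end{equation}
Thus $n(s+\ell,t)\le C\nu$. Lemma~\ref{l-nut} now yields the first bound in $(i)$, and also
\begin{equation}\label{back}
\nu(t-\tau)\le C\nu(t)(1+\sqrt\tau/\ell).
\end{equation}
Let $\bar n=n(s(t)+\ell,t-\ell^2)$. By Lemma~\ref{l-nut}, $n(x',t-\ell^2)\le C\bar n(1+|x'-s(t)|/\ell)$ for all $x'$, whereas $\int g\ge c\bar n\,e^{-(y+2\ell)^2/4\ell^2}$. Hence $\int|\xi|g\le C(y+\ell)\int g$, and~\eqref{duh} gives the second bound.

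$(ii)$ For a small constant $\theta$, let $\mu=\theta^2\ell$, $z_1=\theta^4\ell^3$ and
\[V=\mu z_1\big(1-(1-z/z_1)_+^3\big).\]
Initially $u\ge V$. Suppose $u\ge V$ at some time. Then $y=\int_0^z dz'/b\le\sqrt2\,\theta\ell$ for $z\le z_1$, so $y\le2\theta\ell$ there for slightly later times. By~\eqref{onesided}, $F\le e^{C\theta}nz$ in this region. Since $zV_z\le V$, we obtain $\cF[V]\ge nV(2-C\theta-e^{C\theta})\ge0$ for $z\le z_1$. For $z\ge z_1$ we have $\cF[V]=2nV$. By Lemma~\ref{l-comp}, $u\ge V$ persists up to time $T$. In particular, $b\ge\gamma:=\theta^3\ell^2$ for $y\ge\ell$.

Next let $K=M^2/z_1$ and $V=Kz\big(1-\frac13\sqrt{z/z_1}\big)$ for $z\le z_1$, extended increasingly. Then $V>u$ for $z\ge z_1$. For $z\le z_1$,
\[\cF[V]\le2nV\big(1+CK/\ell-K^{3/2}/(4\sqrt{z_1})\big)\le0 .\]
So $u\le Kz$. Finally, as $\eps\to0$,
\[\frac{d}{dt}\int_0^\infty\min(z,\eps)\,dx=(nu)\big|_{z=\eps}+\int_{\{0<z<\eps\}}(F+n_xu)\,dx=(nu)\big|_{z=\eps}+O(\eps^{3/2}).\]
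Dividing by $\eps$, we find that $s$ is Lipschitz and that
\begin{equation}\label{darcy}
\nu\liminf_{z\to0}u/z\le\dot s\le\nu\limsup_{z\to0}u/z\qquad\text{a.e.}
\end{equation}

$(iii)$ Set $j(t)=\max_{t'\le t}e^{-\gamma(t-t')/2}\nu(t')$. By~\eqref{back}, $j\le CM\nu$. Choose $\kappa\asymp M^{-9/2}$ with $\kappa^2+\kappa\dot s\le\gamma/2$. Then $Cje^{-\kappa s}\cosh\kappa x$ is a supersolution for $n$ on $|x|\le s-\ell$, which proves the first bound.

Together with $(i)$ and $(ii)$, this gives $n(x+\xi,t-\ell^2)\le CM^4\nu(t)e^{-\kappa y}e^{C|\xi|/\ell}$. The second bound follows on splitting the integrals in~\eqref{duh} at $|\xi|=\ell\log M$.
\end{proof}

\begin{proposition}\label{p-bounds}
Every colony satisfies, for all $t\ge0$ and $0\le x\le s(t)$,
\begin{gather}
u\asymp\min(z,1),\qquad \dot s\asymp J\asymp\nu,\qquad F\asymp\nu\min(z,1),\label{B1}\\
n+|n_x|\le C\nu e^{-cy},\qquad |u_x|\le C(1+y),\qquad |z_t|\le C\nu.\label{B2}
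\end{gather}
Moreover,
\begin{equation}\label{B3}
n\le C\nu\big(1+(x-s)_+\big)\ \text{ for }x\ge0,\qquad \nu(t)\ge\frac{cN}{R+\sqrt t}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose $b\le M$ on $[0,T]$. We show that $b<M$ on $[0,T]$ if $M$ exceeds a constant. Below, $o(\cdot)$ refers to $M\to\infty$.

\smallskip\noindent\emph{Step 1: a local integral bound.}
We use a functional of the type introduced by Masuda~\cite{Ma}. Let $\delta=1/\log M$ and $k_0=2e^{16}$, and let $\eps>0$ be a small constant. Let $\zeta$ be a smooth nondecreasing cutoff, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $H=h(b)+g(b)\varphi(n,t)$ by $h(0)=\varphi(0,t)=0$ and
\[h'=(1+b)^\eps-\delta^{-2}(1+b)^{-\eps},\qquad g=\zeta(b)^2(1+b)^\eps,\qquad \varphi_n=k_0\big(n+(n/j)^\delta\big).\]
Put $m=(1+b)^\eps+\delta^{-2}(1+b)^{-\eps}$, so that $h''=\eps m/(1+b)$ and $m\ge2/\delta$. With $\chi=e^{-|x-x_0|/L}$ and $L=\sqrt M/\delta$,
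\[\begin{split}
\frac{d}{dt}\int\chi H={}&\int\chi\Big[(H_b-H_n)f+g\varphi_t-fH_{bb}b_x^2-(1+f)g'\varphi_nb_xn_x-g\varphi_{nn}n_x^2\Big]\\
&-\int\chi_x\big(fH_bb_x+g\varphi_nn_x\big).
\end{split}\]
All integrands vanish outside the colony. Inside it $n\le Cj$, so
\[\varphi+\varphi_n\le C,\qquad n\varphi_n^2\le C\varphi_{nn},\qquad \varphi_n^2/n\le C\delta^{-1}\varphi_{nn},\qquad \varphi_t\le C\delta\gamma n .\]
A direct computation on $\{g>0\}$ also gives
\[\frac{b\,g'^2}{gh''}\le\eps+\frac{C\delta^2}\eps,\qquad\frac{g'^2}{b\,gh''}\le\frac{C\delta^2}\eps .\]
We fix $\eps$ small and then take $M$ large. Then $H_{bb}\ge\frac34h''$, $g'\varphi\le m/10$, $g\varphi_t\le fm/10$, and
\begin{align*}
(1+f)|g'\varphi_nb_xn_x|&\le\tfrac14fh''b_x^2+\tfrac12g\varphi_{nn}n_x^2,\\
L^{-1}\big(f|H_bb_x|+g\varphi_n|n_x|\big)&\le\tfrac14fh''b_x^2+\tfrac12g\varphi_{nn}n_x^2+\tfrac1{10}fm .
\end{align*}
If $b\le2$, then $h'\le-m/2$. If $b\ge2$ and $n\ge M^{-16}j$, then $\varphi_n\ge2$ and $h'-g\varphi_n\le-m$. In both cases $H_b-H_n\le-\frac25m$. In the remaining case this inequality fails by at most $2(1+b)^\eps$, and there $n\le CM^{-8}je^{-\kappa y/2}$. Therefore
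\[\frac d{dt}\int\chi H\le CM^{-6}\int_{|x|<s}\chi\,je^{-\kappa y/2}\,dx .\]
Since $j\le CM^{3/2}\dot s$, for each fixed $x$ the time integral of $je^{-\kappa y/2}$ over $\{y\ge0\}$ is at most $CM^6$. Hence $\int\chi H\le CL$. As $H\ge cb^{1+\eps}-C\delta^{-2/\eps}$, we get
\[\int_{x_0-1}^{x_0+1}b^{1+\eps}\,dx\le M^{1/2+o(1)}.\]
By H\"older's inequality, the mean of $b$ over any interval of radius $d:=M^{-(1+\eps)/2}$ is $o(M)$.

\smallskip\noindent\emph{Step 2: the pointwise bound.}
Let $I=\omega*b$, where $\omega(\xi)=d^{-1}(1-|\xi|/d)_+^2$. By Step 1,
\[I=o(M),\qquad I_x=o(M)/d,\qquad I_{xx}=(-4b+o(M))/d^2 .\]
Let $\mathcal E=M^{-9}\nu e^{-\kappa y}$. Since $d\,\ell^{-1}\log M\to0$, Lemma~\ref{l-M}$(iii)$ gives $|n_x|\le o(1)\,n(x,t)/d+C\mathcal E$ at all points of the colony within distance $d$ of $x$. The regular part of $\omega''$ is nonnegative, so
\[I_t=\omega*f+\omega''*(nu)-\omega'*(n_xu)\ge-\big(2b^2+o(M^2)\big)n/d^2-CM^3\mathcal E .\]
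Suppose that $Z=b-I-(1-e^{-\kappa y})$ reaches the value $M/2$ in the colony for a first time. This cannot happen at the edge, nor at $x=0$, where $Z$ has a convex corner. At the contact point, $b\ge M/2$, $|b_x|\le|I_x|+1$ and $b_{xx}\le I_{xx}$. Thus
\[b_t=nbb_{xx}+nb_x^2+n_xbb_x+nb\le\big(-4b^2+o(M^2)\big)n/d^2+CM^3\mathcal E .\]
Since $\kappa\dot s\ge cM^{-5}\nu$, the left time derivative of $Z$ is negative, a contradiction. So $b\le M/2+o(M)<M$. By continuity, $b\le M$ for all time, with $M$ a constant.

\smallskip\noindent\emph{Step 3: conclusion.}
Lemma~\ref{l-M} now gives~\eqref{B1}, the first bound in~\eqref{B2} and the first in~\eqref{B3}. Lemma~\ref{l-nut}$(iii)$ gives $n(s+R+\sqrt t,t)\ge cN$, hence the second bound in~\eqref{B3}.

For $u_x$ we double the variables, following Kru\v zkov~\cite{Kr}. Fix $(x_1,t_1)$ in the colony and let $\Theta=C_1(1+y(x_1,t_1))$ with $C_1$ large. Consider
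\[u(x,t)-u(x',t)-M^2\big(1-e^{-\Theta|x-x'|}\big)-M^2(x-x_1)^2\]
for $|x-x_1|\le1$, $|x-x'|\le1/\Theta$ and $t\le t_1$. It is nonpositive for $t=0$, for $x=x'$ and on the lateral boundary. We have $u_t=nb(u_{xx}+wu_x+b)$, with $|w|\le C\Theta/C_1$ in the relevant part of the colony. At a positive maximum, $|u_x|\le C\Theta$ and $u_{xx}\le-c\Theta^2$ at $x$, so $u_t(x)<0$. In the same way $u_t(x')\ge0$; if $b(x',t)=0$, then $b(x',\cdot)$ also vanishes at earlier times. This is impossible, so $|u_x(x_1,t_1)|\le M^2\Theta$. The bound on $z_t=F-nu_x$ follows.
\end{proof}

\begin{remark}[Existence]\label{rem-ex}
Replace $b_0$ by smooth even approximations bounded below by $\eps>0$. On $[0,T]$ the maximum principle gives $\eps\le b\le Ce^{NT}$ and $c_T\le n\le N$, and then $|n_x|\le C_T$. So the system is uniformly parabolic and has a classical solution~\cite{LSU}. The doubling argument above bounds $u_x$, and testing with $b$ bounds $bb_x^2$ in $L^1_{loc}$, uniformly in $\eps$. A subsequence therefore converges to a weak solution that is classical where $b>0$.

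As for the porous medium equation~\cite{Va}, the barriers $\delta e^{-Kt}(r^2-(x-x_0)^2)_+$ and $K_1e^{Kt}(x_0+Vt-x)_+$ show that positivity persists and that the support is compact with a continuous edge. If $b(x_1,t_1)=0$ with $x_1\ge s_0$, then $b(x_1,\cdot)=0$ on $[0,t_1]$, and the maximum principle gives $b=0$ for $x>x_1$. Hence the positivity set is an interval. Uniqueness of colonies is not needed below.
\end{remark}

\section{The starvation front}\label{s3}

\begin{proposition}\label{p-exist}
A starvation front exists.
\end{proposition}

\begin{proof}
With $r=\beta/\rho$ as independent variable and $\theta=\Phi/\rho$, $\mu=\eta^2/\rho$, system~\eqref{front} reads
\[\theta_r=\frac{\rho^2\mu r^2}{r-\theta},\qquad \mu_r=-\frac{2(1-\theta)}r\,\theta_r .\]
For small $\eps$, solve backward from $\theta(1)=1-\eps$, $\mu(1)=\eps^2$. The function $q=r-\theta$ satisfies $q_r=1-\rho^2\mu r^2/q$, so it stays positive. As long as $\theta>0$,
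\[(1-\theta)^2\le\mu\le\min\big\{(1-\theta)^2/r,\ 1+2\log(1/\theta)\big\}.\]

Let $\mathcal S$ be the open set of those $\rho$ for which $\theta$ vanishes at some $r>0$. If $\rho<1/2$, then $\theta_r<1/2$ on the line $\theta=r/2$, so $\theta>r/2$ throughout and $\rho\notin\mathcal S$. If $\rho\ge4$, then $\theta_r\ge4r$ for $r\le1/2$, so $\rho\in\mathcal S$. Thus $\rho_\eps=\inf\mathcal S$ lies in $[1/2,4]$ and is not in $\mathcal S$.

For $\rho\le5$, on the curve $\theta=r^{3/2}$ we have $\theta_r\le Cr\log(1/r)<\frac32r^{1/2}$ when $r\le r_0$, with $r_0$ absolute. Hence the solutions with $\rho\in\mathcal S$, $\rho\le5$, lie below this curve for $r\le r_0$. By continuous dependence, so does the solution with $\rho=\rho_\eps$.

Now let $\eps\to0$. Since $\mu\ge(1-r)^2$, the function $q$ is bounded away from $0$ on compact subsets of $(0,1)$, so a subsequence converges to a solution. Near $r=1$ we have $-(q^2)_r\le C((1-r)^2+q^2)$, whence $q^2\le C(\eps^2+(1-r)^3)$. The limit thus has $\theta(1^-)=1$ and $\mu(1^-)=0$. From $\theta\le r^{3/2}$ we get $\mu(0^+)<\infty$.

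Define $y$ by $dy=\eta\beta\,d\beta/(\beta-\Phi)$ and $y=0$ at $\beta=0$. Then $\beta'(0)=1/\eta(0)$. Since $|\eta'/\eta|\le\sqrt\rho$ and $\eta\to0$, the variable $y$ ranges over $[0,\infty)$.
\end{proof}

We fix any starvation front; uniqueness is proved in Section~\ref{s5}. Set $P=\beta'$ and $W=-\eta'/\eta$. Then $\eta(0)P(0)=1$ and
\begin{equation}\label{PW}
W(0)=\rho P(0),\qquad W'=W^2-\beta,\qquad P'=\Big(\frac{\Phi}{\eta\beta^2}+W\Big)P-1 .
\end{equation}
From $\eta^2=2\int_y^\infty(\rho-\Phi)\Phi'/\beta$ we get $\beta<W^2\le\rho$, so $W'>0$. We introduce
\[k=\frac\Phi{\beta-\Phi},\qquad \lambda=\frac\Phi{\eta W\beta^2},\qquad\omega=\frac1{PW},\qquad v=\frac\beta{W^2}<1,\qquad h=\omega-\lambda .\]
In this section a dot denotes $W^{-1}d/dy$. Equations~\eqref{front} and~\eqref{PW} give
\begin{equation}\label{dots}
\begin{gathered}
\dot P=(1-h)P,\qquad \dot\beta=\frac\lambda k\beta,\qquad\dot k=(1+k)h,\qquad\dot\omega=\omega(h-2+v),\\
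\dot v=v\Big(\frac\lambda k-2+2v\Big),\qquad\dot\lambda=\lambda\Big(\frac{h-\lambda}k+v\Big).
\end{gathered}
\end{equation}
At $y=0$ we have $k=0$ and $h=\lambda=\omega/2$.

\begin{lemma}\label{l-conc}
We have $h\ge1$ and $\lambda\ge1$. In particular, $\beta$ is concave, $-1\le P'\le0$ and $\Phi P\le\eta\beta^2$.
\end{lemma}

\begin{proof}
Let $\Gamma=k(\omega-v)-(\omega-1)(\omega-2)$. By~\eqref{dots}, $k\dot h=-\Gamma$ wherever $h=1$. Suppose that $(y_1,y_2)$ is a component of $\{y>0:h<1\}$. On it $P$ increases, so $y_2<\infty$ because $\beta$ is bounded.

At $y_2$ we have $\Gamma\le0$ and $\omega=1+\lambda>1$, hence $\omega>2$. Since $\omega$ decreases on the component, $\omega>2$ on $[y_1,y_2]$. This excludes $y_1=0$, where $h=\omega/2$. So $h(y_1)=1$ and $\Gamma(y_1)\ge0$.

At a zero of $\Gamma$ in $[y_1,y_2]$ we have $k\le\omega-2$, and
\[\dot\Gamma=(1+k)(\omega-v)h-\omega(2\omega-3-k)(h-2+v)-v(\omega-h)+2kv(1-v).\]
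The coefficient of $h$ is $2\omega(k+2-\omega)-kv\le0$. Replacing $h$ by $1$, we obtain $\dot\Gamma\ge k(\omega-v)>0$. Hence $\Gamma(y_2)>0$, a contradiction.

Thus $h\ge1$. Then $\lambda(0)\ge1$, and $\dot\lambda>0$ wherever $\lambda<1$, so $\lambda\ge1$. The remaining claims follow from~\eqref{PW}.
\end{proof}

The constant in the critical law comes from the adjoint of the linearization of~\eqref{front}.

\begin{lemma}\label{l-adj}
There are $\chi_1,\chi_2,\chi_3\in C^1[0,\infty)$ such that
\begin{equation}\label{adj}
\beta(\eta\chi_1)'+\chi_1+\eta\chi_3=0,\qquad\chi_2'=\beta P\chi_1-\beta\chi_3,\qquad\chi_3'=\chi_1-\chi_2,
\end{equation}
with $\chi_2(0)=0$, $\chi_2>0$ on $(0,\infty)$ and $|\chi_1|+|\chi_1'|+\chi_2+|\chi_3|\le C\eta$.
\end{lemma}

\begin{proof}
Let $p,q$ solve
\[p'=-\lambda Wp-\eta Wq/\beta^2,\qquad q'=-Wq+2\beta Pp/\eta,\qquad p(0)=1,\quad q(0)=0 .\]
This is a regular Volterra problem, because $q=\eta\int_0^y2\beta Pp\,\eta^{-2}$. Using~\eqref{PW}, one checks that $\chi_1=p/\eta$, $\chi_2=q$ and $\chi_3=Wq/\beta-P\chi_1$ satisfy~\eqref{adj}.

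While $q>0$, the function $S=2p\beta^2/(\eta q)$ satisfies $S(0)=2$ and
\[\dot S=\Psi(S):=-\frac\lambda kS(S-2+k)+2(S-1).\]
Let $\sigma=k/\lambda\le k$ and $S_0=2-k+\sigma$. By~\eqref{dots} and Lemma~\ref{l-conc},
\[\Psi(S_0)-\dot S_0=(1+k-\sigma)(h-1)+\sigma v>0 .\]
Near $y=0$, $\Psi$ is decreasing for $S$ near $2$, and $S(0)=S_0(0)$. So $S\ge S_0$ near $0$, and then as long as $q>0$. At a first positive zero of $q$ we would have $p<0$ and $S\to-\infty$. Hence $q>0$ on $(0,\infty)$.

At infinity $\lambda W\asymp1/\eta$. Since $p\le\exp(-\int_0^y\lambda W)$, the Volterra formula gives $q\le C\eta$. The equation for $p$ then gives $|p|\le C\eta^3$ and $|p'|\le C\eta^2$.
\end{proof}

We normalize so that $\int_0^\infty\chi_2=1$, and define
\begin{equation}\label{def-a}
a:=\int_0^\infty\eta\chi_2\,dy>0 .
\end{equation}

\section{Slow edges}\label{s4}

We call a time $t$ \emph{slow} if $\nu(t)\le\nu_0$ and $t\ge2\nu(t)^{-3/2}$. Here $\nu_0$ is a small constant, which will be decreased finitely many times.

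\subsection{The nutrient near a slow edge}

\begin{lemma}\label{l-pers}
Let $t\ge0$ and $\nu=\nu(t)$.
\begin{enumerate}
\item[$(i)$] $\nu(t')\le C\nu$ for $t\le t'\le t+c\nu^{-2}$.
\item[$(ii)$] If $t$ is slow, then $\nu(t')\asymp\nu$ for $t-\nu^{-3/2}\le t'\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $V$ be the essential supremum of $\dot s$ on $[t,t_1]$. Let $\phi(\xi)$ vanish for $\xi\le-s_0$ and solve
\[\phi''+V\phi'=2V^2\phi+\mathbf 1_{[-s_0,-s_0/2]}.\]
Then $\phi'\ge0$, $\phi\ge c\xi_+$ and $\phi(0)\le C$. We have $b\ge c$ for $s_0/2\le y\le s_0$. So, for $C_1$ large, $e^{2V^2(t'-t)}\big(C_1+\phi(x-s(t'))\big)$ is a supersolution for $n$ on $x>0$, with zero slope at $x=0$. By~\eqref{B3}, $\nu(t_1)\le C\nu e^{2V^2(t_1-t)}$. Since $V\le C\sup_{[t,t_1]}\nu$, a continuity argument gives $(i)$.

$(ii)$ Let $\tau=\nu^{-3/2}$. By Lemma~\ref{l-nut} and~\eqref{B3}, $n(x,t-2\tau)\le C\nu(\sqrt\tau+|x-s(t)|)$ on $\R$. Write Duhamel's formula from time $t-2\tau$ and evaluate it at $(s(t),t+\tau)$. Since $n\ge0$, the consumption term is at most $C\nu\sqrt\tau$, which gives
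\[\int_{t-2\tau}^t\nu(t')\,\mathbf 1_{\{s(t')\ge s(t)-\sqrt\tau\}}\,dt'\le C\nu\tau .\]
As $\dot s\le C\nu(t')$ and $\nu\tau\ll\sqrt\tau$, the indicator equals $1$ on the whole interval. So $\nu(t'')\le C\nu$ for some $t''\in[t-2\tau,t-\tau]$. Applying $(i)$ from $t''$ gives the upper bound. Applying it from $t'$ then gives the lower bound.
\end{proof}

For the rest of this section $t$ is a slow time, $\nu=\nu(t)$, and $\mathcal I=[t-\frac14\nu^{-3/2},t]$. By Lemma~\ref{l-pers}, $s\ge c\nu^{-1/2}$ on $\mathcal I$. Hence $e^{-cs}$ is smaller than any fixed power of $\nu$ there.

\begin{lemma}\label{l-nt}
For $t'\in\mathcal I$ and $0\le x\le s(t')+\nu^{-0.45}$,
\[|n_t(x,t')|\le C\nu^{1.9}\big(1+(x-s(t'))_+\big).\]
\end{lemma}

\begin{proof}
Let $t_0=t'-1/\nu$, $s_1=s(t')$ and $L=\nu^{-0.45}$. During $[t_0-1/\nu,t']$ the edge stays within a bounded distance of $s_1$. So $b\ge c$ for $x\ge0$, $\xi\le1$, where $\xi=x-s_1+C_0$ and $C_0$ is a suitable constant.

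By~\eqref{B2}, $f$ has spatial $C^{1/2}$ norm at most $C\nu$. Duhamel's formula therefore gives $|n_t|\le C\nu$ for $x\le s_1+1$. Further out, \eqref{B3} and interior estimates for the heat equation give $|n_t|\le C\nu/(x-s_1)$ for $1\le x-s_1\le L$.

The function $g=n_t$ solves $g_t=g_{xx}-bg-nb_t$, where
\[-nb_t=(nz_t)_x-n_xz_t,\qquad|nz_t|+|n_xz_t|\le C\nu^2e^{-c|\xi|}\quad(x\ge0).\]
Let $g_1$ be the even solution of $\partial_tg_1=\partial_x^2g_1-g_1-nb_t$ on $\R$ with $g_1(t_0)=0$. Then $|g_1|\le C\nu^2e^{-c|\xi|}$ for $x\ge0$. With $\mathcal L=\partial_t-\partial_x^2+b$, the difference $g_2=g-g_1$ satisfies $|\mathcal Lg_2|\le C\nu^2e^{-c|\xi|}$.

We use three functions on $0\le x\le s_1+L$. Let $\phi_1(\xi)$ and $\phi_2(\xi)$ be smooth, nondecreasing and equal to a large constant for $\xi\le0$, with $\phi_1'=1$ and $\phi_2'=Ce^{-c\xi}$ for $\xi\ge1$. Then $\mathcal L\phi_1\ge0$ and $\mathcal L\phi_2\ge e^{-c|\xi|}$. Let $\phi_3=e^{-(t''-t_0)/16L^2}(1-\xi_+^2/8L^2)$, where $t''$ is the time variable. Then $\mathcal L\phi_3\ge0$.

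The maximum principle gives $|g_2|\le C(\nu L^{-2}\phi_1+\nu^2\phi_2+\nu\phi_3)$. At time $t'$ we have $\phi_3\le\exp(-\nu^{-0.1}/16)$, and the claim follows.
\end{proof}

Let $B(z)\asymp\min(\sqrt z,1)$ be a density profile in the mass coordinate, defined for all $z>0$. Let $\tilde n$ be the solution of $\tilde n_{xx}=B\tilde n$ that equals $1$ at the edge and vanishes as $z\to\infty$. Its logarithmic derivative $\cW[B]=\tilde n_x/\tilde n$, viewed as a function of $z$, is the solution of
\[\cW_z=\cW^2/B-1\]
with $\cW\asymp1$. Subtracting two such equations gives, for $\cW_i=\cW[B_i]$,
\begin{equation}\label{ric}
(\cW_1-\cW_2)(z)=\int_z^\infty\exp\Big(-\int_z^{z'}\frac{\cW_1+\cW_2}{B_1}\Big)\,\cW_2^2\Big(\frac1{B_2}-\frac1{B_1}\Big)dz' .
\end{equation}

Let $\cB(z)$ denote $\beta$ as a function of $z=\int_0^y\beta$. At a time $t'\in\mathcal I$, let $B$ be the profile of $b(\cdot,t')$, extended by $\cB$ for $z>z(0,t')$. Put $\tilde w=\cW[B]$ and $\tilde F=\int_0^z\tilde n\,dz'$. On $[0,s]$ we have $(\tilde nn_x-\tilde n_xn)_x=\tilde nn_t$. We integrate from $x=0$, where $n$ is exponentially small, and use Lemma~\ref{l-nt}. This bounds $n_x-\tilde wn$, and a second integration from the edge gives
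\begin{equation}\label{qs}
|n_x-\tilde wn|+|n-\nu(t')\tilde n|\le C\nu^{1.9}\qquad\text{on }[0,s(t')].
\end{equation}

\subsection{Convergence to the starvation front}

Regard $W$ and $Q=\Phi/\eta$ as functions of $z$, so that $W=\cW[\cB]$. Let $\cU=\cB^2/2$. Then $\cU_z=P$, so $\cU$ is concave by Lemma~\ref{l-conc}. For $\Lambda>0$ set
\[\cB_\Lambda=\Lambda^2\cB(z/\Lambda^3),\quad\cU_\Lambda=\tfrac12\cB_\Lambda^2,\quad W_\Lambda=\Lambda^{-1}W(z/\Lambda^3),\quad Q_\Lambda=\Lambda^3Q(z/\Lambda^3).\]
The last equation in~\eqref{PW} is invariant under this scaling, and it yields
\begin{equation}\label{FU}
\cF[\cU_\Lambda]=-\big[(n_x-nW_\Lambda)\cB_\Lambda^2+F-nQ_\Lambda\big]\cU_\Lambda' .
\end{equation}
We also have
\begin{equation}\label{Q}
Q_\Lambda=\int_0^z\exp\Big(\int_{z'}^z\frac{W_\Lambda}{\cB_\Lambda}\Big)dz',\qquad \frac{\tilde F}{\tilde n}=\int_0^z\exp\Big(\int_{z'}^z\frac{\tilde w}{B}\Big)dz'.
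\end{equation}
By concavity, $\cU_\Lambda\le\Lambda\partial_\Lambda\cU_\Lambda\le4\cU_\Lambda$. Write $\bar z=\min(z,1)$. For $\Lambda$ in a compact subset of $(0,\infty)$, Lemma~\ref{l-conc} gives
\begin{equation}\label{Ub}
\cU_\Lambda\asymp\bar z,\qquad\cU_\Lambda'\le Ce^{-cz},\qquad Q_\Lambda\cU_\Lambda'+\cB_\Lambda^3|\cU_\Lambda''|\le C\bar z .
\end{equation}

The next lemma is the source of the contraction. The thin profile $\cB_{1/\Lambda}$ screens the nutrient more than is needed to hold the colony below the thick profile $\cB_\Lambda$, and conversely.

\begin{lemma}\label{l-key}
Given $\Lambda_0,Z>1$, there is $c_Z>0$ such that, for $1\le\Lambda\le\Lambda_0$,
\[\cW[\cB_{1/\Lambda}]\ge W_\Lambda+c_Z(\log\Lambda)\mathbf 1_{\{z\le Z\}},\qquad\cW[\cB_\Lambda]\le W_{1/\Lambda}-c_Z(\log\Lambda)\mathbf 1_{\{z\le Z\}} .\]
\end{lemma}

\begin{proof}
For $\mu>0$ write $\cW[\cB_\mu](z)=\mu\,\Omega(z/\mu^3)$. Then $\Omega_z=\mu^2(\Omega^2/\cB-1)$, so
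\[(\Omega-W)_z=\mu^2\frac{\Omega+W}{\cB}(\Omega-W)+(\mu^2-1)W_z .\]
Integrate from infinity. Since $W_z>0$, the difference $\Omega-W$ has the sign of $1-\mu$. On compact sets its size is at least $c|\log\mu|$. Finally, $W$ is increasing, so $\mu W(z/\mu^3)-W_{1/\mu}(z)=\mu\big(W(z/\mu^3)-W(\mu^3z)\big)$ has the same sign or vanishes. Take $\mu=\Lambda^{\mp1}$.
\end{proof}

\begin{proposition}\label{p-att}
At every slow time, for $0\le y\le s$,
\begin{equation}\label{A1}
|b-\beta(y)|+\nu^{-1}\big(|n-\nu P(0)\eta(y)|+|n_y-\nu P(0)\eta'(y)|\big)\le C\nu^{3/4}e^{W(0)y/4},
\end{equation}
and
\begin{equation}\label{A2}
n(s+r,t)=W(0)\,\nu r\,\big(1+O(\nu^{1/5})\big)\qquad\text{for }r=\nu^{-1/5}.
\end{equation}
At almost every slow time, $\dot s=P(0)\nu\,(1+O(\nu^{3/4}))$.
\end{proposition}

\begin{proof}
Let $t_0=\min\mathcal I$. For $t'\in\mathcal I$ define
\[\sigma=\sigma_0e^{-\gamma_2\nu(t'-t_0)}+\nu^{3/4},\qquad\Lambda=e^\sigma,\qquad\psi=\eps_1\sigma e^{\gamma_1z},\qquad V^\pm=(1\pm\psi)\,\cU_{\Lambda^{\pm1}} .\]
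By~\eqref{B1} we can fix $\sigma_0$ so that $V^-\le u\le V^+$ at $t_0$. The constants $\gamma_1,\eps_1,\gamma_2$ are small and will be chosen in this order. We claim that $V^-\le u\le V^+$ on $\mathcal I$.

The inequality $V^+<u$ requires $\psi\le C$, and $V^->u$ requires $\psi<1$. So only the range $\psi\le C$ matters. In it $z\le C\log(1/\nu)$, which keeps us away from $x=0$.

Suppose $V^-\le u\le V^+$ at some $t'\in\mathcal I$. Together with~\eqref{B1}, this gives
\[\frac{1-C\psi}{\cB_\Lambda}\le\frac1B\le\frac{1+C\psi}{\cB_{1/\Lambda}}\qquad\text{for all }z>0 .\]
For $\gamma_1$ small, \eqref{ric} and Lemma~\ref{l-key} yield, for any $Z>1$,
\[W_\Lambda+c_Z\sigma\mathbf 1_{\{z\le Z\}}-C\psi\le\tilde w\le W_{1/\Lambda}-c_Z\sigma\mathbf 1_{\{z\le Z\}}+C\psi .\]
In the range $\psi\le C$, \eqref{Q} then gives
\[Q_\Lambda e^{-C\psi(1+z)}\le\tilde F/\tilde n\le Q_{1/\Lambda}e^{C\psi(1+z)} .\]
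Hence $\tilde nQ_\Lambda-\tilde F\le C\psi(1+z)\tilde nQ_\Lambda$ and $\tilde F-\tilde nQ_{1/\Lambda}\le C\psi(1+z)\tilde F$. We insert these bounds in~\eqref{FU} and use~\eqref{qs}, \eqref{Ub}, $\tilde n\le Ce^{-cz}$ and $\tilde F\le C\bar z$. After decreasing $c_Z$, the result is
\[\pm\cF[\cU_{\Lambda^{\pm1}}]\le\nu\bar z\big(-c_Z\sigma\mathbf 1_{\{z\le Z\}}+C\psi e^{-cz}+C\nu^{0.9}\big).\]
Direct differentiation shows that
\[\cF[V^\pm]=(1\pm\psi)\cF[\cU_{\Lambda^{\pm1}}]\mp\gamma_1\psi F\,\cU_{\Lambda^{\pm1}}+O\big(\psi\bar z(n+|n_x|)\big),\qquad|V_t^\pm|\le C\gamma_2\nu\bar z(\sigma+\psi).\]
We will arrange that $\psi\le1/2$ for $z\le Z$. Then, by~\eqref{B1} and~\eqref{B2},
\[\pm\big(\cF[V^\pm]-V_t^\pm\big)\le\nu\bar z\Big(-\tfrac12c_Z\sigma\mathbf 1_{\{z\le Z\}}+C\psi e^{-cz}-c\gamma_1\psi\bar z+C\nu^{0.9}+C\gamma_2(\sigma+\psi)\Big),\]
where $c$ and $C$ do not depend on $Z$, $\eps_1$ or $\gamma_2$.

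Choose $Z$ so large that $Ce^{-cZ}\le c\gamma_1/2$. Next choose $\eps_1$ so small that $\psi\le1/2$ and $C\psi\le c_Z\sigma/4$ for $z\le Z$. The first three terms in the bracket then add up to at most $-c'(\sigma+\psi)$ for some $c'>0$. Finally choose $\gamma_2$ and $\nu_0$ small, recalling that $\sigma\ge\nu^{3/4}$. The right-hand side is now at most $-c'\nu\sigma\bar z/2$.

The coefficients $n$, $n_x$ and $F/z$ are continuous in $(z,t)$ up to $z=0$. So the differential inequalities remain true for a short time after $t'$. By Lemma~\ref{l-comp}, so does $V^-\le u\le V^+$. This proves the claim.

At time $t$ we have $\sigma\le2\nu^{3/4}$, hence $|B/\cB-1|\le C\nu^{3/4}e^{\gamma_1z}$. The formula for $\dot s$ follows from~\eqref{darcy}. By~\eqref{ric}, $|\tilde w-W|\le C\nu^{3/4}e^{\gamma_1z}$. The distances $\int_0^zdz'/B$ and $\int_0^zdz'/\cB$ differ by at most the same order. Since $z\le Cy$, these bounds and~\eqref{qs} give~\eqref{A1} if $\gamma_1$ is small.

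In particular, $n_x(s,t)=W(0)\nu+O(\nu^{7/4})$. Ahead of the edge $n_{xx}=n_t$, so Lemma~\ref{l-nt} gives~\eqref{A2}.
\end{proof}

\subsection{The mass balance at a slow edge}

\begin{proposition}\label{p-bal}
There is a locally Lipschitz function $\mathcal K(t)$, with $|\mathcal K|\le C$, such that at almost every slow time
\[J=\rho\dot s+a\dot s^2+\mathcal K'+O(\nu^{5/2}).\]
\end{proposition}

\begin{proof}
We use the variables $(y,t)$ and put $\mathcal N=\int_0^{s-y}n\,dx$. The system gives
\[F+nu_y-\dot sb=z_t,\qquad n_y+J-F=\dot sn-\mathcal N_t,\qquad F_y-nb=0 .\]
Multiply these equations by $\chi_1,\chi_2,\chi_3$, add them and integrate over $0<y<s$. All boundary terms at $y=s$ are $O(\nu^3)$. With $\mathcal K=\int_0^s(\chi_1z-\chi_2\mathcal N)\,dy$, Proposition~\ref{p-att} shows that the right-hand side equals
\[\mathcal K'+\dot s\int\chi_2n+O(\nu^3)=\mathcal K'+a\dot s^2+O(\nu^{11/4}).\]

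On the left write $b=\beta+\hat b$, $n=\dot s\eta+\hat n$ and $F=\dot s\Phi+\hat F$. By~\eqref{front}, the terms of order zero give $J-\rho\dot s+O(\nu^3)$. The linear terms are
\[\int\chi_1\big(\hat F+\beta P\hat n+\dot s\eta(\beta\hat b)_y-\dot s\hat b\big)+\chi_2(\hat n_y-\hat F)+\chi_3\big(\hat F_y-\beta\hat n-\dot s\eta\hat b\big).\]
After integration by parts they cancel by~\eqref{adj}, since $\hat b$, $\hat F$ and $\chi_2$ vanish at $y=0$. What remains is
\[\int\chi_1\Big[\hat n\,(u-\beta^2/2)_y+\dot s\eta\,(\hat b^2/2)_y\Big]-\chi_3\hat n\hat b .\]
Integrating by parts once more, we bound this by $C\int\eta\big((|\hat n|+|\hat n_y|)|\hat b|+\nu\hat b^2\big)+O(\nu^3)$. Since $\eta\le Ce^{-W(0)y}$, this is $O(\nu^{5/2})$ by Proposition~\ref{p-att}.
\end{proof}

\section{Growth laws}\label{s5}

Constants may now depend on $N$. By~\eqref{B3} there is $t_R=CR^{3/2}$ such that every $t\ge t_R$ with $\nu(t)\le\nu_0$ is slow. Also $s(t)\to\infty$. Define the nutrient deficit
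\[E(t)=\int_{s(t)}^\infty(N-n)\,dx .\]
Comparison with an error function on $x>s(t)+R$ gives $E\le C(R+\sqrt t)$. Since $\frac d{dt}\int_0^\infty(N-n)=J$, Proposition~\ref{p-bal} shows that, on any interval $[t_1,t_2]$ of slow times,
\begin{equation}\label{E}
E(t_2)-E(t_1)=(\rho-N)\big(s(t_2)-s(t_1)\big)+\int_{t_1}^{t_2}\big(a+O(\nu^{1/2})\big)\dot s^2\,dt+O(1).
\end{equation}
We take $\nu_0$ so small that the coefficient of $\dot s^2$ is at least $a/2$.

For a constant $V>0$, the function
\[Y_V=n+V\int_x^\infty(N-n)\]
solves the heat equation for $x>s(t)$. It tends to $N$ at infinity and equals $\nu+VE$ at the edge. For $r>0$,
\begin{equation}\label{Y}
n(s+r,t)=Y_V(s+r,t)-VE(t)+V\int_s^{s+r}(N-n)\,dx .
\end{equation}

\begin{lemma}\label{l-trap}
Let $N\le\rho$. There are $\nu_1,K>0$, independent of $R$, such that $K\nu_1\le\nu_0$ and the following holds. If $t_0\ge t_R$ and $\nu(t_0)\le\nu_1$, then $\nu(t)\le K\nu(t_0)$ for all $t\ge t_0$.
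\end{lemma}

\begin{proof}
Let $\delta=\nu(t_0)$ and $V=C_1\delta$. At time $t_0$ we have $n(s+r)\le C\delta(1+r)$, so $n\le N/2$ for $r\le c/\delta$. If $C_1$ is large, \eqref{Y} then gives $Y_V\le VE(t_0)+C\delta$ for all $x\ge s(t_0)$.

Suppose that $t_1>t_0$ is the first time at which $\nu=K\delta$. By~\eqref{E}, $E\le E(t_1)+C$ on $[t_0,t_1]$. The maximum principle gives $Y_V(\cdot,t_1)\le VE(t_1)+(C+K)\delta$. By~\eqref{Y},
\[n(s+r,t_1)\le C_1N\delta r+(C+K)\delta .\]
For $K=2+2C_1N/W(0)$ and $\delta$ small, this contradicts~\eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
If $\inf\nu>0$, the colony is ballistic by~\eqref{B1}. Otherwise Lemma~\ref{l-trap} gives $\nu\to0$, so all large times are slow. The convergence of the profile is~\eqref{A1}. The mean density tends to $\rho$ because $\frac d{dt}\int_0^sb=J$ and Proposition~\ref{p-bal} applies.

\smallskip\noindent\emph{Case $(i)$.}
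By~\eqref{E}, $E=(\rho-N+o(1))s$, so $s=O(\sqrt t)$. We use the probabilistic form of the supercooled Stefan problem (cf.~\cite{DNS}). Let $X$ be the Brownian motion with generator $\partial_x^2$, and set
\[\mathcal M_t[s]=\mathbb E\max_{0\le\tau\le t}\big(s(t-\tau)-X_\tau\big).\]
For $x>s(t)$, the deficit $N-n(x,t)$ is the expected value of $N-n$ at the point where the path $(x+X_\tau,t-\tau)$ first meets the edge or the initial line. The integral over $x>s(t)$ of the probability of meeting the edge is $\mathcal M_t[s]-s(t)=O(\sqrt t)$. Paths that stop at a time earlier than a fixed $t_1$ contribute $O(1)$ to the integral over $x$. Since $\nu\to0$, we obtain $E=N(\mathcal M_t[s]-s)+o(\sqrt t)$. That is,
\[\rho\,s(t)=N\mathcal M_t[s]+o(\sqrt t).\]

The pair $\hat s=2\alpha\sqrt t$, $\hat n=N\big(1-\erfc(x/2\sqrt t)/\erfc\alpha\big)$ solves the heat equation with $\hat n=0$ and $\hat n_x=\rho\hat s'$ at $x=\hat s$. The same computation therefore gives $\rho\hat s=N\mathcal M_t[\hat s]$ exactly. Subtracting,
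\[|s(t)-\hat s(t)|\le\frac N\rho\max_{[0,t]}|s-\hat s|+o(\sqrt t).\]
The quantity $\limsup|s-\hat s|/\sqrt t$ is finite, and $N<\rho$, so it is zero.

\smallskip\noindent\emph{Case $(ii)$.}
Let $\tilde E(t)=a\int_0^t\dot s^2$. By~\eqref{B1} and~\eqref{B3}, $\tilde E\to\infty$. By~\eqref{E}, $E\sim\tilde E$. Fix $t_0$ such that all $t\ge t_0$ are slow, with $\nu\le N/2$ and $E\ge1$. Then $E(t')\le E(t)+C$ for $t_0\le t'\le t$. We show that
\begin{equation}\label{nuE}
W(0)\,\nu E\to N^2 .
\end{equation}
Given a large $t$, let $V=N/E(t)$ and $\mathcal A(t)=\max_{[t_0,t]}\nu E$.

At time $t_0$ we have $Y_V\le N+C/E(t)$. At the edge, $Y_V\le N$ if $E(t')\le E(t)/2$, and otherwise $Y_V\le N+(C+2\mathcal A(t))/E(t)$. The maximum principle and~\eqref{Y} give
\[n(s+r,t)\le\big(N^2r+C+2\mathcal A(t)\big)/E(t).\]
By~\eqref{A2},
\[(W(0)+o(1))\,\nu E\le N^2+\big(C+2\mathcal A(t)\big)\nu^{1/5}.\]
Using this at times when $\nu E=\mathcal A$, we see that $\mathcal A$ is bounded. Then $\limsup W(0)\nu E\le N^2$. In particular $(\tilde E^3)'\le C$, so $E^2=o(t)$.

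For the lower bound fix $K>0$ and let $T=KE(t)^2$. Since $(\tilde E^3)'\le C$, we have $E(t')=(1+o(1))E(t)$ on $[t-T,t]$. So $Y_V\ge N-o(1)$ at the edge during this interval. At time $t-T$ we have $Y_V\ge n$, and the integral of $N-n$ ahead of the edge is at most $2E(t)$. Hence
\[Y_V(\cdot,t)\ge N-o(1)-CE(t)/\sqrt T=N-o(1)-C/\sqrt K .\]
As $K$ is arbitrary, $Y_V(\cdot,t)\ge N-o(1)$.

Fix a small $\eps>0$. By~\eqref{B3} and the upper bound on $\nu E$, we have $n\le C\eps$ on $[s,s+\eps E]$. Thus~\eqref{Y} gives
\[n(s+\eps E,t)\ge N\eps(N-C\eps)-o(1).\]
With~\eqref{B3} this shows that $\nu\ge c/E$, so $\nu^{-1/5}<\eps E$ for large $t$. Lemma~\ref{l-nut}$(ii)$ and~\eqref{A2} now give $\liminf W(0)\nu E\ge N(N-C\eps)$. This proves~\eqref{nuE}.

Since $W(0)=\rho P(0)$ and $N=\rho$, Proposition~\ref{p-att} turns~\eqref{nuE} into $\dot sE\to\rho$, outside a null set of times. Hence $(\tilde E^3)'\to3a\rho^2$ and $E\sim(3a\rho^2t)^{1/3}$. So $\dot s\sim(\rho/(3at))^{1/3}$, and integration gives $(ii)$.
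\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-3}]
Suppose $N\le\rho$ and $\nu\le\nu_0$ for all large $t$. A ballistic colony would then have $E\ge ct$ for large $t$ by~\eqref{E}, contradicting $E\le C(R+\sqrt t)$. So the colony is starving by Theorem~\ref{th-2}. The constant $\nu_0$ depends on $N$ only through an upper bound, and $\nu\le N$. This proves the statement for small $N$.

Now let $\nu(0)\le A/R$. By Lemma~\ref{l-pers}$(i)$, $\nu\le C/R$ for $t\le cR^2$. If $R$ is large, this interval contains $t_R$ and $C/R\le\nu_1$. Lemma~\ref{l-trap} then gives $\nu\le\nu_0$ for all $t\ge t_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Existence of a starvation front is Proposition~\ref{p-exist}. The preceding arguments apply to any such front. Given two of them, take a colony with $N$ so small that Theorems~\ref{th-2} and~\ref{th-3} apply to both. Its profile converges to both functions $\beta$, so they coincide. Then $\rho=\beta(\infty)$ is determined, and so are $\eta$ and $\Phi$, through $\eta''=\beta\eta$ and $\eta(0)\beta'(0)=1$.

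For $N\le\rho$, starving colonies exist by Theorem~\ref{th-3}. Let $N>\rho$, and suppose that some colony has $\inf\nu=0$. Choose $t_k\to\infty$ with
\[\nu_k:=\nu(t_k)=\min_{[0,t_k]}\nu\to0 .\]
Where $\nu\le\sqrt{\nu_k}$, Proposition~\ref{p-att} applies for large $k$. Elsewhere $\dot s\ge c\sqrt{\nu_k}$. So $\dot s\ge V_k$ a.e.\ on $[0,t_k]$, with $V_k=(1-o(1))P(0)\nu_k$.

The line $x=s(t_k)-V_k(t_k-t)$ therefore lies ahead of the edge for $t\le t_k$. Since $s(t)-V_kt$ is nondecreasing on $[0,t_k]$ and $s\to\infty$, the line starts beyond $s_0+R$ when $k$ is large. To the right of the line we compare $n$ with the solution
\[N\big(1-e^{-V_k(x-s(t_k)+V_k(t_k-t))}\big)\]
of the heat equation. This gives $n(s(t_k)+r,t_k)\ge N(1-e^{-V_kr})$. Taking $r=\nu_k^{-1/5}$ and using~\eqref{A2}, we get $W(0)\ge NP(0)$, that is, $\rho\ge N$. This contradiction shows that $\inf\nu>0$, and the colony is ballistic by~\eqref{B1}.
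\end{proof}

\end{document}
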